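\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hardy operators and Sobolev norms: the full range]{Sobolev norms of generalized Hardy operators:\\ the full range and optimal constants}
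\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cl=(-\Delta)^{\alpha/2}+a|x|^{-\alpha}$, where $0<\alpha<d$ and the coupling is critical or subcritical. For every $s>0$ and $1\le p\le\infty$ we give necessary and sufficient conditions for each of $\|\cl^{s/2}f\|_p$ and $\|(-\Delta)^{\alpha s/4}f\|_p$ to control the other on test functions. For $p=2$, for instance, the first norm controls the second for all $s$ outside a discrete set, but the inequality extends to the operator domain only below the smallest exceptional value. If $a<0$ or $\alpha\le2$, we also find the optimal constant in the equivalence of the two norms.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection*{Introduction}

Let $d\geq1$, $0<\alpha<d$ and $|D|=\sqrt{-\Delta}$. Hardy's inequality, in the sharp form due to Herbst \cite{He}, says that the quadratic form
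\begin{equation}\label{eq:form}
\big\||D|^{\alpha/2}f\big\|_2^2+a\big\||x|^{-\alpha/2}f\big\|_2^2\,,\qquad f\in C_c^\infty(\R^d),
\end{equation}
is non-negative precisely when
$$
a\geq a_*:=-2^\alpha\,\frac{\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}\,.
$$
Its closure then defines the generalized Hardy operator $\cl=\cl_{a,\alpha}=|D|^\alpha+a|x|^{-\alpha}$. To carry estimates over from $|D|^\alpha$ to $\cl$, one needs the inequalities
\begin{align}
\big\||D|^{\sigma}f\big\|_p&\leq C\,\big\|\cl^{s/2}f\big\|_p\,,\label{eq:A}\\
\big\|\cl^{s/2}f\big\|_p&\leq C\,\big\||D|^{\sigma}f\big\|_p\,.\label{eq:B}
\end{align}
Throughout the paper we assume $0<\alpha<d$, $a\geq a_*$, $a\neq0$, and we write
$$
\sigma:=\alpha s/2\,,\qquad c:=(d-\alpha)/2\,.
$$

Sufficient conditions for \eqref{eq:A} and \eqref{eq:B} were found by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} for $\alpha=2$, and by Frank, Merz and Siedentop \cite{FMS} for $\alpha<2$ and $p=2$. The latter result was extended to $1<p<\infty$ by Merz \cite{Me21} for $a>0$, and by Bui and D'Ancona \cite{BD} for all $a\geq a_*$. If $|x|^{-\delta}$ denotes the generalized ground state of $\cl$, these works give \eqref{eq:A} for $\sigma<d/p-\delta$ and \eqref{eq:B} for $\sigma<d/p$, provided that $\delta<d/p<d-\delta$. They rest on heat kernel bounds and are confined to $\alpha\leq2$ and $s\leq2$.

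Two cases have also been studied through intertwining operators. For $\alpha=2$, Miao, Su and Zheng \cite{MSZ} enlarged the range of indices in this way. Very recently, Xiong, Yao and Zhang \cite{XYZ} constructed an intertwining operator for $d=3$, $\alpha=1$ and $a>a_*$, and derived $L^p$ bounds and Sobolev comparisons from it. For $\alpha\in2\N$, Riesz transforms, which correspond to $s=1$, are treated in \cite{DDY}.

\subsection*{Main result}

We determine exactly when \eqref{eq:A} and \eqref{eq:B} hold on $C_c^\infty(\R^d)$, with no restriction on $d$, $\alpha$, $a$, $s>0$ or $p$.

For large $s$ a test function need not lie in $\dom\cl^{s/2}$, so we first fix the meaning of the norms. If $f\in L^2$, then $|D|^\sigma f$ is a tempered distribution. We write $\cl^{s/2}f=g\in L^p$ if
\begin{equation}\label{eq:weak}
\langle\cl^{s/2}u,f\rangle=\langle u,g\rangle\qquad\text{for all}\ u\in\dom\cl^{s/2}\cap L^{p'} .
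\end{equation}
By Lemma \ref{lem:unique} there is at most one such $g$, and for $f\in\dom\cl^{s/2}$ it is the usual one. If there is none, we set $\|\cl^{s/2}f\|_p=\infty$, and similarly for $|D|^\sigma$.

Let $\ell$ run through the degrees of spherical harmonics, so $\ell\in\N_0$ if $d\geq2$ and $\ell\in\{0,1\}$ if $d=1$. Set
$$
\Phi_\ell(z):=2^\alpha\,\frac{\Gamma(\frac{\ell+z+\alpha}2)\,\Gamma(\frac{\ell+d-z}2)}{\Gamma(\frac{\ell+z}2)\,\Gamma(\frac{\ell+d-\alpha-z}2)}\,,
\qquad q_\ell(z):=1+\frac a{\Phi_\ell(z)}\,.
$$
For $\re z<c$ let $n_\ell(z)$ be the order of vanishing of $q_\ell$ at $z$, counted negatively at poles. For $\re z\geq c$ let $n_\ell(z)=0$, except that $n_0(c)=1$ if $a=a_*$. Define the finite sums
\begin{equation}\label{eq:N}
N_\ell(z):=\sum_{j\geq0}\big(n_\ell(z+\alpha j)-n_\ell(d-z+\alpha j)\big)
\end{equation}
and, with $\sup\emptyset=-\infty$,
\begin{align*}
\ce&:=\{\re z:\ \re z<d/2,\ N_\ell(z)>0\ \text{for some}\ \ell\}\,,\qquad\delta:=\sup\ce\,,\\
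\gamma&:=\sup\{\re z:\ \re z<d/2,\ N_\ell(z)<0\ \text{for some}\ \ell\}\,.
\end{align*}
Lemma \ref{lem:location} gives the following description of these objects.
\begin{itemize}
\item The set $\ce$ is a closed discrete subset of $(-\infty,c]$.
\item If $\alpha<2$, then $\delta$ is the solution of $\Phi_0(\delta)=-a$ in $(-\alpha,c]$, that is, the parameter of \cite{FMS}. If $a<0$ and $\alpha$ is arbitrary, it is the solution in $(0,c]$.
\item One has $\gamma=0$, unless $a<0$ and $\delta\in\{\alpha,2\alpha,\ldots\}$, in which case $\gamma\leq-1$.
\end{itemize}
For $\alpha>2$ and $a>0$ the relevant zeros of $q_\ell$ need not be real; see \cite{GH} for their intricate behavior in the polyharmonic case.

We state the result first in the range
\begin{equation}\label{eq:range}
1<p<\infty\,,\qquad\delta<d/p<d-\delta\,,
\end{equation}
where it is simplest. This range always contains $p=2$. By Corollary \ref{cor:semigroup} it consists of those $p\in(1,\infty)$ for which $e^{-t\cl}$ is bounded on $L^p$.

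\begin{theorem}[Equivalence of Sobolev norms]\label{thm:main}
Let $s>0$ and assume \eqref{eq:range}.
\begin{enumerate}
\item Inequality \eqref{eq:A} holds for all $f\in C_c^\infty(\R^d)$ if and only if $d/p-\sigma\notin\ce$.
\item Inequality \eqref{eq:B} holds for all $f\in C_c^\infty(\R^d)$ if and only if $\sigma<d/p-\gamma$. It then holds for all $f\in L^2(\R^d)$.
\item Inequality \eqref{eq:A} holds for all $f\in L^2(\R^d)$ if and only if $\sigma<d/p-\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The threshold $\sigma=d/p-\delta$ of the earlier works is thus sharp on the domain of $\cl^{s/2}$, whereas on test functions it is only the first of a discrete set of exceptions. In particular, the converse assertion in \cite[Proposition 1.4]{FMS} has to be read on the operator domain and not on $C_c^\infty(\R^d)$. For differential operators, discrete exceptional sets are familiar from the theory of conical singularities \cite{Ko} and from weighted Rellich inequalities \cite{MSS}.
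\end{remark}

\begin{remark}
Let $d=3$, $\alpha=1$, $a=a_*=-2/\pi$ and $p=2$. Then $\Phi_0(z)=(1-z)\tan(\pi z/2)$. Since $\tan u=u$ has only real solutions, $z=1$ is the only zero of $q_0$ in $0\leq\re z\leq1$. For $\ell\geq1$ there is none, because $|\Phi_\ell|\geq\Phi_1(0)=4/\pi$ there by Lemma \ref{lem:Phi}. Hence $\ce\cap[0,\infty)=\{1\}$ and $\gamma=-1$. On test functions, \eqref{eq:A} therefore holds for all $s\in(0,3]$ except $s=1$, and \eqref{eq:B} holds if and only if $s<5$. The ranges in \cite{FMS} are $s<1$ and $s\leq2$, respectively.
\end{remark}

The criterion for arbitrary $p$ reads as follows.

\begin{theorem}[All Lebesgue exponents]\label{thm:all}
Let $s>0$ and $1\leq p\leq\infty$. Let $J$ be the smallest closed interval that contains $d/p$ and meets $[d/2,d/2+\sigma]$.
\begin{enumerate}
\item Inequality \eqref{eq:A} holds for all $f\in C_c^\infty(\R^d)$ if and only if
\begin{equation}\label{eq:critA}
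N_\ell(z-\sigma)\leq N_\ell(z)\qquad\text{for all $\ell$ and all $z$ with}\ \re z=d/p\,.
\end{equation}
\item Inequality \eqref{eq:B} holds for all $f\in C_c^\infty(\R^d)$ if and only if $\sigma\leq d/p-\gamma$, with strict inequality if $p=1$, and
\begin{equation}\label{eq:critB}
N_\ell(z-\sigma)\geq N_\ell(z)\qquad\text{for all $\ell$ and all $z$ with}\ \re z\in J\,.
\end{equation}
If $1<p<\infty$, it then holds for all $f\in L^2(\R^d)$.
\item Let $\delta<d/p<d-\delta$. Inequality \eqref{eq:A} holds for all $f\in L^2(\R^d)$ if and only if \eqref{eq:critA} holds and $\sigma<d/p-\delta$.
\end{enumerate}
\end{theorem}

For example, if $\alpha<2$ and $a>0$, then \eqref{eq:A} holds in $L^1$ for all $\sigma<d-\delta$, while \eqref{eq:B} never does.

The constants are expressed through the functions
\begin{equation}\label{eq:w}
w_\ell\big(\tfrac d2+\zeta\big):=\exp\left(\frac1{2\alpha}\int_\R\frac{\sin(2\pi\zeta/\alpha)\,\ln q_\ell(c+iy)}{\cos(2\pi\zeta/\alpha)+\cosh(2\pi y/\alpha)}\,dy\right),\qquad|\re\zeta|<\frac\alpha2\,,
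\end{equation}
which are continued to $\C$ by $w_\ell(z+\alpha)=q_\ell(z)w_\ell(z)$. We write $\delta_+=\max\{\delta,0\}$.

\begin{theorem}[Optimal constants]\label{thm:const}
Let $s>0$.
\begin{enumerate}
\item Assume that $a<0$ or $\alpha\leq2$, and that $\sigma+\delta_+<d/p<d-\delta_+$. Then \eqref{eq:A} and \eqref{eq:B} hold for all $f\in L^2(\R^d)$ with
$$
C=\left(\frac{w_0(d/p)}{w_0(d/p-\sigma)}\right)^{\sgn a}.
$$
Already on $C_c^\infty(\R^d)$, this constant is optimal in \eqref{eq:A} if $a<0$, and in \eqref{eq:B} if $a>0$.
\item Let $p=2$. Whenever \eqref{eq:A} or \eqref{eq:B} holds on $C_c^\infty(\R^d)$, its optimal constant is $\sup_{\ell}\sup_{\tau\in\R}|w_\ell(d/2-\sigma+i\tau)|^{\pm1}$, with the upper sign for \eqref{eq:A}.
\end{enumerate}
\end{theorem}

Part (1) thus gives the smallest constant for which both inequalities hold. For $p\neq2$ we do not determine the optimal constants in the remaining cases.

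\subsection*{Ingredients in the proof}

We use no heat kernel bounds. Instead we diagonalize $\cl$ by means of the Mellin transform
$$
\tilde f(z,\omega):=\int_0^\infty f(r\omega)\,r^{z-1}\,dr\,,\qquad\omega\in\Sph ,
$$
which is, up to a constant, unitary from $L^2(\R^d)$ to $L^2(\{\re z=d/2\}\times\Sph)$. Let $\tilde f_\ell(z)$ be its component of degree $\ell$ in $\omega$, and let
$$
G_\ell(z):=2^{z-d/2}\,\frac{\Gamma(\frac{\ell+z}2)}{\Gamma(\frac{\ell+d-z}2)}\,,\qquad F_\ell:=G_\ell\,w_\ell\,.
$$
Note that $G_\ell(z+\alpha)=\Phi_\ell(z)G_\ell(z)$. By the formula for the Fourier transform of homogeneous functions \cite[Chapter IV]{SW}, see also \cite{Ya}, the unitary Fourier transform $\cf$ satisfies
\begin{equation}\label{eq:fourier}
(\widetilde{\cf f})_\ell(d-z)=(-i)^\ell\,\tilde f_\ell(z)/G_\ell(z)\,,\qquad\re z=d/2\,.
\end{equation}

\begin{theorem}[Diagonalization]\label{thm:diag}
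Each $w_\ell$ extends meromorphically to $\C$, with
\begin{equation}\label{eq:fe}
w_\ell(z+\alpha)=q_\ell(z)w_\ell(z)\,,\qquad w_\ell(z)w_\ell(d-z)=1\,,\qquad w_\ell(\bar z)=\overline{w_\ell(z)}\,.
\end{equation}
The order of its pole at $z$ is $N_\ell(z)$, negative values indicating zeros. The operator $\cf_a$ defined by \eqref{eq:fourier} with $F_\ell$ in place of $G_\ell$ is unitary, and $\cl=\cf_a^*\,|\xi|^\alpha\,\cf_a$.
\end{theorem}

For $d=3$, $\alpha=1$ and $a>a_*$, the factor $w_\ell$ and the resulting conjugation are due to Xiong, Yao and Zhang \cite{XYZ}, who work in the strip $\delta_+<\re z<d-\delta_+$, where it has neither zeros nor poles. In that case our construction is the same as theirs. Our criteria come from the zeros and poles outside this strip.

Formally, Theorem \ref{thm:diag} says that $|D|^\sigma\cl^{-s/2}$ multiplies $\tilde f_\ell(z)$ by
$$
m_\ell(z):=\frac{w_\ell(z-\sigma)}{w_\ell(z)}\,.
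$$
Condition \eqref{eq:critA} excludes poles of these functions, and \eqref{eq:critB} excludes zeros. Given a family $b=(b_\ell)$ of functions on the line $\re z=d/p$, we denote by $T_b$ the operator that multiplies $\tilde f_\ell$ by $b_\ell$ on this line.

\begin{proposition}[Boundedness of the multiplier]\label{prop:mult}
Let $\sigma\in\R$ and $1\leq p\leq\infty$. If no $m_\ell$ has a pole on $\re z=d/p$, then $T_m$ is bounded on $L^p(\R^d)$. If no $m_\ell$ has a zero there, then $T_{1/m}$ is bounded on $L^p(\R^d)$.
\end{proposition}

The reason is that $m-1$ is a symbol of negative order. We therefore need no $L^p$ bound for the intertwining operator $\cf_a^*\cf$ itself, and this lets us treat all $\alpha$ as well as $p=1,\infty$. The last ingredient is Lemma \ref{lem:key}. It says that the formal identity $|D|^\sigma f=T_m\cl^{s/2}f$ is true up to homogeneous terms, whose degrees can be read off from the poles.

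Let us deduce Theorem \ref{thm:main} from Theorem \ref{thm:all}. Since $N_\ell(d-z)=-N_\ell(z)$,
\begin{equation}\label{eq:where}
\begin{aligned}
N_\ell(z)>0&\quad\Longrightarrow\quad\re z\leq\delta\ \text{ or }\ \re z\geq d-\gamma\,,\\
N_\ell(z)<0&\quad\Longrightarrow\quad\re z\leq\gamma\ \text{ or }\ \re z\geq d-\delta\,.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:range}, \eqref{eq:where} and $\gamma\leq0$, the right sides of \eqref{eq:critA} and \eqref{eq:critB} vanish. Since $d/p-\sigma<d$, condition \eqref{eq:critA} then means $d/p-\sigma\notin\ce$, which holds in particular if $\sigma<d/p-\delta$. This gives (1) and (3). Condition \eqref{eq:critB} fails if $\sigma=d/p-\gamma$. It holds if $\sigma<d/p-\gamma$, because then $J-\sigma\subset(\gamma,d-\delta)$. This gives (2).
\end{proof}

Theorem \ref{thm:diag}, Proposition \ref{prop:mult}, Theorem \ref{thm:all} and Theorem \ref{thm:const} are proved, in this order, in Sections \ref{sec:diag}--\ref{sec:const}.

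\subsection*{Applications}

For attractive potentials we obtain the sharp form of the generalized Hardy inequality of \cite{KMVZZ,FMS}.

\begin{corollary}\label{cor:hardy}
Let $a<0$, $s>0$ and $\sigma+\delta<d/p<d-\delta$. Then
$$
\big\||x|^{-\sigma}f\big\|_p\leq\frac{F_0(d/p-\sigma)}{F_0(d/p)}\,\big\|\cl^{s/2}f\big\|_p\qquad\text{for all}\ f\in L^2(\R^d)\,,
$$
and the constant is optimal.
\end{corollary}

The second application is proved in Section \ref{sec:semigroup}. For $\alpha\leq2$ it is known from heat kernel bounds; see \cite{BGJP,KMVZZ}, and \cite{Me26} for general spectral multipliers.

\begin{corollary}\label{cor:semigroup}
Let $1<p<\infty$ and $t>0$. Then $e^{-t\cl}$ is bounded on $L^p(\R^d)$ if and only if $\delta<d/p<d-\delta$.
\end{corollary}

Inserting $e^{-t\cl}u$ into \eqref{eq:weak}, one sees that in this range \eqref{eq:weak} is equivalent to $\cl^{s/2}e^{-t\cl}f\to g$ in $L^p$ as $t\to0$.

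\section{Diagonalization}\label{sec:diag}

In this section we prove Theorem \ref{thm:diag} and locate the zeros and poles of $w_\ell$. We start with the function $\Phi_\ell$. Its zeros in $\re z<c$ are simple, lie in $-\ell-2\N_0$ and include $-\ell$. They are the poles of $q_\ell$ in this half-plane.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item If $|\re z-c|<\ell+c$, then $|\Phi_\ell(z)|\geq\Phi_\ell(\re z)>0$, and $\Phi_\ell(\re z)$ is strictly increasing in $\ell$. Moreover, $\Phi_\ell'>0$ on $(-\ell,c)$.
\item The function $y\mapsto q_\ell(c+iy)$ is even and positive on $\R$, except for a double zero at $y=0$ when $(a,\ell)=(a_*,0)$.
\item For every $A$ there is an $R$ such that, for real $\ell\geq0$ and $|\re z|\leq A$ with $\ell+|\im z|\geq R$, one has $|q_\ell(z)-1|\leq1/2$ and
$$
|\partial_\ell^j\partial_z^k\ln q_\ell(z)|\lesssim_{j,k,A}(\ell+|\im z|)^{-\alpha-j-k}.
$$
\item If $\alpha<2$ and $-\alpha<\re z<d$, then $\re\Phi_\ell(z)\geq\Phi_0(\re z)$.
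\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying two beta integrals and symmetrizing, we get
$$
\frac{2^\alpha\,\Gamma(\frac\alpha2)^2}{\Phi_\ell(z)}=\int_0^1\!\!\int_0^1(tu)^{\frac{\ell+c}2-1}\cosh\Big(\frac{z-c}2\ln\frac tu\Big)\big((1-t)(1-u)\big)^{\frac\alpha2-1}dt\,du\,,
$$
which implies (1). The product formula for the gamma function gives
$$
\Phi_\ell(c+iy)=\Phi_\ell(c)\prod_{n\geq0}\frac{1+y^2(\ell+c+2n)^{-2}}{1+y^2(\ell+c+\alpha+2n)^{-2}}\,.
$$
Together with (1) and $\Phi_0(c)=-a_*$, this proves (2).

By Stirling's formula, $|\Gamma(\zeta)/\Gamma(\zeta+\alpha/2)|\lesssim|\zeta|^{-\alpha/2}$ for large $\zeta$ with $|\arg\zeta|\leq3\pi/4$. If $\rho=\ell+|\im z|$ is large, then $(\ell+z)/2$ and $(\ell+2c-z)/2$ stay in this sector, with modulus comparable to $\rho$, as $\ell$ and $z$ vary in complex discs of radius $\rho/10$. There $1/\Phi_\ell(z)=O(\rho^{-\alpha})$, and Cauchy's estimates give (3).

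Finally, fix $e\in\Sph$ and let $Z$ be the zonal harmonic of degree $\ell$ with $|Z|\leq Z(e)=1$. For $0<\re z<2c$ the operator $|D|^\alpha$ maps $|x|^{-z}Z$ to $\Phi_\ell(z)|x|^{-z-\alpha}Z$. If $\alpha<2$, we therefore have, with a constant $C_{d,\alpha}>0$,
$$
\Phi_\ell(z)=C_{d,\alpha}\ \mathrm{p.v.}\!\int_{\R^d}\frac{1-|y|^{-z}Z(y/|y|)}{|e-y|^{d+\alpha}}\,dy\,.
$$
By analyticity this persists for $-\alpha<\re z<d$. Taking real parts yields (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
\emph{Step 1. Continuation.} Let $K(\zeta):=\frac\pi{2\alpha^2}\cos^{-2}(\pi\zeta/\alpha)$. We have
\begin{equation}\label{eq:Khat}
\int_\R K(it)e^{-i\xi t}\,dt=\frac\xi{2\sinh(\alpha\xi/2)}
\end{equation}
and, for $0<x<\alpha/2$,
\begin{equation}\label{eq:poisson}
\int_{-x}^xK(u+it)\,du=\frac1\alpha\,\frac{\sin(2\pi x/\alpha)}{\cos(2\pi x/\alpha)+\cosh(2\pi t/\alpha)}\,.
\end{equation}
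Since $\ln q_\ell(c+iy)$ is even, \eqref{eq:w} can be written for $c<\re z<c+\alpha$ as
\begin{equation}\label{eq:h}
w_\ell(z)=\exp\int_{d/2}^zh_\ell(\zeta)\,d\zeta\,,\qquad h_\ell(z):=\int_\R K(z-\tfrac d2-iy)\ln q_\ell(c+iy)\,dy\,.
\end{equation}
The last two identities in \eqref{eq:fe} are clear from \eqref{eq:w}. They imply $|w_\ell|=1$ on $\re z=d/2$, so $\cf_a$ is unitary.

Let $(a,\ell)\neq(a_*,0)$. By Lemma \ref{lem:Phi}, $\ln q_\ell$ is holomorphic and bounded in some strip $|\re z-c|<\epsilon$. A shift of the contour gives
\begin{equation}\label{eq:shift}
h_\ell(z)=\int_\R K(x+it)\ln q_\ell(z-\tfrac\alpha2-x-it)\,dt
\end{equation}
whenever $|x|<\alpha/2$ and $|\re z-d/2-x|<\epsilon$. This continues $h_\ell$ to $c-\epsilon<\re z<c+\alpha+\epsilon$. The kernel \eqref{eq:poisson} is positive, has integral $2x/\alpha$ in $t$, and concentrates at $t=0$ as $x\uparrow\alpha/2$. Hence $\int_z^{z+\alpha}h_\ell=\ln q_\ell(z)$ for $\re z=c$. So the first identity in \eqref{eq:fe} holds near this line, and it continues $w_\ell$ meromorphically to $\C$.

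If $(a,\ell)=(a_*,0)$, we write
$$
q_0(z)=\frac{(z-c)^2}{(z-c)^2-\alpha^2}\ q^\circ(z)\,.
$$
The preceding argument applies to $q^\circ$. On $z=c+iy$ the logarithm of the first factor is $-\ln(1+\alpha^2/y^2)$, whose Fourier transform, normalized as in \eqref{eq:Khat}, is $-2\pi(1-e^{-\alpha|\xi|})/|\xi|$. By \eqref{eq:Khat} it contributes $-\alpha/(\alpha^2/4+\tau^2)$ to $h_0(d/2+i\tau)$, and hence the factor $(c+\alpha-z)/(z-c)$ to $w_0$. The functional equation for this factor is checked directly.

Thus $w_\ell$ has no zeros or poles in $c\leq\re z<c+\alpha$, apart from a simple pole at $c$ when $(a,\ell)=(a_*,0)$. Now \eqref{eq:fe} shows that the order of its pole at any point is given by \eqref{eq:N}.

\emph{Step 2. Estimates.} Let $\beta=\min\{\alpha,2\}$ and $h_\ell=w_\ell'/w_\ell$. We claim that for every $A$ there is an $R$ such that, for $|\re z|\leq A$,
\begin{equation}\label{eq:hbound}
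|\partial_\ell^j\partial_z^kh_\ell(z)|\lesssim_{j,k,A}(\ell+|\im z|)^{-\beta-j-k}
\end{equation}
in two situations: for real $\ell\geq R$ and all $j,k$; and for integer $\ell<R$, $|\im z|\geq R$, $j=0$ and all $k$.

For large $\ell$, Lemma \ref{lem:Phi}(3) allows us to use \eqref{eq:shift} with $x=0$ in the whole strip. The claim then follows from that lemma, the exponential decay of $K$, and
\begin{equation}\label{eq:peetre}
1+\ell+|\tau|\leq(1+|t|)(1+\ell+|\tau-t|)\,.
\end{equation}
For each of the finitely many other $\ell$, we obtain the bound in the same way for $c\leq\re z\leq c+\alpha$, using finitely many values of $x$. In the critical case we apply this to $q^\circ$, the rational factor being explicit. The relation $h_\ell(z+\alpha)=h_\ell(z)+q_\ell'(z)/q_\ell(z)$ extends the bound to $|\re z|\leq A$.

Integrating \eqref{eq:hbound} horizontally from $\re z=d/2$, we find that
\begin{equation}\label{eq:wto1}
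|w_\ell(z)|\to1\quad\text{as}\ \ell+|\im z|\to\infty\,,\ \text{uniformly in vertical strips.}
\end{equation}

\emph{Step 3. The quadratic form.} Let $\mathcal H$ be the Hardy space of $L^2(\Sph)$-valued holomorphic functions in $c<\re z<d/2$ with bounded $L^2$ norms on vertical lines. For $f\in L^2$ put $\psi_\ell=\tilde f_\ell/G_\ell$ on $\re z=d/2$. By \eqref{eq:fourier} and the Paley--Wiener theorem, $f\in H^{\alpha/2}(\R^d)$ if and only if $\psi=(\psi_\ell)$ is the boundary value of an element of $\mathcal H$. In this case $\tilde f\in\mathcal H$ by Hardy's inequality, and $\tilde f_\ell=G_\ell\psi_\ell$ throughout the strip.

On $\re z=c$ we have $d-\bar z=z+\alpha$, so $|G_\ell|^{-2}=\Phi_\ell$ and $|w_\ell|^{-2}=q_\ell$ there. By Plancherel's theorem, the form \eqref{eq:form} equals
$$
\frac1{2\pi}\sum_\ell\int_\R\Big(1+\frac a{\Phi_\ell(c+i\tau)}\Big)\|\psi_\ell(c+i\tau)\|^2\,d\tau
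=\frac1{2\pi}\sum_\ell\int_\R\Big\|\frac{\psi_\ell}{w_\ell}(c+i\tau)\Big\|^2d\tau\,.
$$
By \eqref{eq:wto1} the functions $1/w_\ell$ are uniformly bounded in the strip. Hence $\psi/w\in\mathcal H$, and the right side equals $\||\xi|^{\alpha/2}\cf_af\|_2^2$.

It remains to see that $H^{\alpha/2}$, and with it $C_c^\infty$, is a core for the latter closed form. This means that $\{\psi/w:\psi\in\mathcal H\}$ is dense in $\mathcal H$. If $a>a_*$, the $w_\ell$ are uniformly bounded too, and the set is all of $\mathcal H$. If $a=a_*$, any element of $\mathcal H$ belongs to the set after its component $\ell=0$ is multiplied by $(z-c)/(z-c+\epsilon)$. Letting $\epsilon\downarrow0$, we conclude by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:location}
\begin{enumerate}
\item The set $\ce$ lies in $(-\infty,c]$ and has no finite accumulation point. If $\gamma>-\infty$, there is an $\ell$ with $w_\ell(\gamma)=0$ and $\gamma\in-\ell-2\N_0$.
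\item If $a<0$, then $\delta$ is the solution of $\Phi_0(\delta)=-a$ in $(0,c]$. If $\alpha<2$, it is the solution in $(-\alpha,c]$. If $\alpha=2$, then $\delta\leq c-\sqrt{c^2+a}$, with equality unless the right side is a negative even integer.
\item We have $\gamma=0$, unless $a<0$ and $\delta\in\{\alpha,2\alpha,\ldots\}$, in which case $\gamma\leq-1$.
\item In the strip $0\leq\re z\leq d$, the poles of $F_\ell$ satisfy $\re z\leq\delta$ and its zeros satisfy $\re z\geq d-\delta$. A pole at $z=0$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion in (1) follows from \eqref{eq:N} and \eqref{eq:wto1}, which also show that a finite $\gamma$ is attained. If $N_\ell(z)<0$ and $\re z=\gamma$, then $\sum_{j\geq1}n_\ell(z+\alpha j)\geq0$ by maximality. So $n_\ell(z)<0$, and $z\in-\ell-2\N_0$.

For (2), let $\delta_0$ be the solution in question. It exists and is unique because $\Phi_0$ is strictly increasing on the respective interval, by Lemma \ref{lem:Phi}(1) if $a<0$, and by \cite[Section 1]{FMS} if $\alpha<2$. By Lemma \ref{lem:Phi}(1) and (4), respectively, no $q_\ell$ vanishes in $\delta_0<\re z\leq c$. Hence $\delta\leq\delta_0$. Since $\delta_0+\alpha>0$, we have $N_0(\delta_0)=n_0(\delta_0)>0$, so $\delta=\delta_0$. For $\alpha=2$ the claim is read off from $\Phi_\ell(z)=(\ell+c)^2-(z-c)^2$.

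By Lemma \ref{lem:Phi}(1) and (2), the numbers $n_\ell(x)$ with $x\in(-\ell,c]$ are non-negative and sum to at most $1$, and they vanish if $a>0$. Thus $N_0(0)=-1+\sum_{j\geq1}n_0(\alpha j)$ equals $-1$, except in the case described in (3), where it is $0$. Together with (1), this proves (3).

In $0\leq\re z\leq d$ the only pole of any $G_\ell$ is the simple pole of $G_0$ at $0$, and the only zero is that of $G_0$ at $d$. The only possible zero of any $w_\ell$ in $0\leq\re z\leq d/2$ is a simple zero of $w_0$ at $0$. If it is present, it cancels the pole of $G_0$. If it is absent, then $\delta>0$. Also $N_\ell(0)\leq1$ for $\ell\geq1$. Since $F_\ell(z)F_\ell(d-z)=1$, this proves (4).
\end{proof}

\section{Mellin multipliers}\label{sec:mult}

We now prove Proposition \ref{prop:mult}. From here on we abbreviate
$$
\theta:=d/p\,,\qquad b^*(z):=\overline{b(d-\bar z)}\,.
$$
The map $f\mapsto e^{\theta t}f(e^t\omega)$ is an isometry from $L^p(\R^d)$ onto $L^p(\R\times\Sph)$. It turns the Mellin transform on $\re z=\theta$ into the Fourier transform in $t$. Thus $T_b$ becomes the operator on the cylinder that acts in degree $\ell$ as the Fourier multiplier $\tau\mapsto b_\ell(\theta+i\tau)$. Its adjoint is $T_{b^*}$, taken on the line $\re z=d-\theta$.

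\begin{lemma}\label{lem:mult}
Let $\beta>0$. Assume that, for $k=0,1$,
$$
|\partial_\ell^j\partial_\tau^k\,b_\ell(\theta+i\tau)|\leq B\,(1+\ell+|\tau|)^{-\beta-j-k}
$$
holds with $j=0$ for all integer $\ell$, and with $0\leq j\leq d$ for all real $\ell\geq R$. Then $T_b$ is bounded on $L^r(\R\times\Sph)$ for all $1\leq r\leq\infty$, with norm $\lesssim_{d,\beta,R}B$.
\end{lemma}

\begin{proof}
Let $\|v\|_{\mathbb A}$ be the $L^1$ norm of the inverse Fourier transform of a function $v$ on $\R$. If $\mu,\lambda>0$ and $|v^{(k)}(\tau)|\leq(\lambda+|\tau|)^{-\mu-k}$ for $k=0,1$, then $\|v\|_{\mathbb A}\lesssim_\mu\lambda^{-\mu}$. To see this, scale to $\lambda=1$ and apply $\|v\|_{\mathbb A}^2\lesssim\|v\|_2\|v'\|_2$ to the dyadic pieces of $v$.

So $T_b$ acts in degree $\ell$ by convolution with some $\kappa_\ell\in L^1(\R)$, which settles the case $d=1$. For $d\geq2$ we use the classical device of summing by parts against Ces\`aro means. With $(\mathsf d\kappa)_n=\kappa_n-\kappa_{n+1}$, the preceding bound gives
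$$
\|(\mathsf d^j\kappa)_n\|_1\lesssim B(1+n)^{-\beta-j}\,,\qquad0\leq j\leq d\,.
$$
Let $\Pi_\ell$ be the projection onto degree $\ell$ and $\Sigma_n=\sum_{\ell\leq n}\binom{n-\ell+d-1}{d-1}\Pi_\ell$. The Ces\`aro means of order $d-1$ on $\Sph$ are uniformly bounded on $L^r$ for $1\leq r\leq\infty$ \cite[Section 2.4]{DX}, that is, $\|\Sigma_n\|_{r\to r}\lesssim(1+n)^{d-1}$. Summing by parts $d$ times, we obtain
$$
T_b=\sum_{n\geq0}\big((\mathsf d^d\kappa)_n*\,\cdot\,\big)\otimes\Sigma_n\,.
$$
The $n$-th term has norm $\lesssim B(1+n)^{-1-\beta}$, so the series converges in norm. For $r=\infty$ it serves as the definition of $T_b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
For large $\ell+|\im z|$ we have
$$
m_\ell(z)^{\pm1}=\exp\Big(\mp\int_0^\sigma h_\ell(z-u)\,du\Big),
$$
so by \eqref{eq:hbound} the family $b=m^{\pm1}-1$ satisfies the bounds of Lemma \ref{lem:mult} there. What remains are finitely many $\ell$ and a compact segment of the line, on which $b_\ell$ is smooth by assumption.
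\end{proof}

\section{Comparison of the powers}\label{sec:comparison}

This section contains the proof of Theorem \ref{thm:all}. We mostly work with one $L^2$-normalized spherical harmonic $Y$ of degree $\ell$ at a time, and then drop the index $\ell$. We write $I(x,y)$ for the closed interval with endpoints $x$ and $y$, in either order. A point is said to lie \emph{over} an interval if its real part belongs to it.

Let $\cm$ be the class of meromorphic functions on $\C$ which, in each vertical strip, have finitely many poles and decay faster than any power of $|\im z|$. By \eqref{eq:wto1} and Stirling's formula, $\cm$ is stable under multiplication by translates of $w^{\pm1}$ and $G^{\pm1}$. If $\psi\in\cm$ has no pole on $\re z=x$, we set
$$
[\psi]_x(r\omega):=\frac{Y(\omega)}{2\pi i}\int_{\re z=x}\psi(z)\,r^{-z}\,dz\,,\qquad[\psi]:=[\psi]_{d/2}\,.
$$
Then $r^x[\psi]_x$ is a Schwartz function of $\ln r$. In particular, if $\psi$ has no poles over $I(d/2,\theta)$, then $[\psi]=[\psi]_\theta\in L^p$. If $s\in\R$ and $\psi$ has no poles over $I(d/2-\sigma,d/2)$, then Theorem \ref{thm:diag} and a shift of the contour give $[F\psi]\in\dom\cl^{s/2}$ and
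\begin{equation}\label{eq:rule}
\cl^{s/2}[F\psi]=[F\,\psi(\cdot-\sigma)]\,,\qquad|D|^\sigma[G\psi]=[G\,\psi(\cdot-\sigma)]\,.
\end{equation}

Let $\cp\subset\cm$ consist of the Mellin transforms of functions in $C_c^\infty(0,\infty)$. This class is stable under multiplication by polynomials. So we can prescribe finitely many zeros of an element of $\cp$, while keeping it non-zero at any other given point. Let $\cd\subset C_c^\infty(\R^d\setminus\{0\})$ be the span of all $[\psi]$ with $\psi\in\cp$ and arbitrary $Y$. Then $\cs_0:=\cf^{-1}\cd$ is the span of all $[G\psi]$ with $\psi\in\cp$.

We shall test against the dilates $u_\lambda:=\lambda^{-d}u(\cdot/\lambda)$. Note that $[\psi]_\lambda$ in this sense is the function $[\lambda^{z-d}\psi]$; to avoid confusion, we use the subscript $\lambda$ only on named functions. If $\phi=[\psi]$ and $v=[P\psi]$ with a polynomial $P$, then
\begin{equation}\label{eq:euler}
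v_\lambda=P(d+\lambda\partial_\lambda)\,\phi_\lambda\,.
\end{equation}
If $g\in L^p$, and $u\in L^{p'}$ tends to zero at infinity, then
\begin{equation}\label{eq:scale}
|\langle u_\lambda,g\rangle|\leq\lambda^{-\theta}\|u\|_{p'}\|g\|_p\,,\qquad\langle u_\lambda,g\rangle=o(\lambda^{-\theta})\ \text{as}\ \lambda\to0\ \text{if}\ p<\infty\,.
\end{equation}
The second statement follows by approximating $g$ by functions vanishing near the origin.

Finally, a \emph{power sum} is a finite linear combination of functions $\lambda^{-\eta}(\ln\lambda)^k$ with $\eta\in\C$. Its \emph{exponents} are the $\eta$ that occur. If a power sum is $O(\lambda^{-x})$ as $\lambda\to0$, then its exponents satisfy $\re\eta\leq x$, with strict inequality if it is $o(\lambda^{-x})$. The same holds as $\lambda\to\infty$ with the inequalities reversed.

\begin{lemma}\label{lem:unique}
Let $s\geq0$ and $1\leq p\leq\infty$. If $g\in L^2+L^p$ is orthogonal to $\dom\cl^{s/2}\cap L^{p'}$, then $g=0$.
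\end{lemma}

\begin{proof}
Let $P_0$ be the monic polynomial whose roots are the zeros of $F$ over $[d/2-\sigma,d/2]$, with multiplicities. It is real by \eqref{eq:fe}, and its roots have negative real part by Lemma \ref{lem:location}(4). By \eqref{eq:rule}, $[P_0\psi]\in\cd\cap\dom\cl^{s/2}$ for all $\psi\in\cp$. So if $\phi=[\psi]$, then by \eqref{eq:euler} the function $U(\lambda)=\langle\phi_\lambda,g\rangle$ solves the Euler equation $P_0(d+\lambda\partial_\lambda)U=0$. It is therefore a power sum whose exponents satisfy $\re\eta>d$. Since $|U|\lesssim\lambda^{-d/2}+\lambda^{-\theta}$, it vanishes. Thus $g$ is orthogonal to $\cd$.
\end{proof}

The next lemma is the source of all our positive results.

\begin{lemma}\label{lem:key}
Let $s\in\R$ and $1\leq p\leq\infty$, and assume that no $m_\ell$ has a pole on $\re z=\theta$. Let $f\in L^2$ and $g\in L^p$ satisfy \eqref{eq:weak}, and let $\phi=[G\psi]$ with $\psi\in\cp$. Then
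$$
U(\lambda):=\langle|D|^\sigma\phi_\lambda,f\rangle-\langle\phi_\lambda,T_mg\rangle
$$
is a power sum. Each of its exponents lies over $I(\theta,d/2+\sigma)$ and is
\begin{enumerate}
\item[(i)] a pole of $w(\cdot-\sigma)$ over $I(d/2,d/2+\sigma)$, or
\item[(ii)] a pole of $m/G=w(\cdot-\sigma)/F$ over $I(d/2,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a real polynomial whose roots are the points $d-\eta$, with $\eta$ as in (i) or (ii), with sufficiently high multiplicities. By \eqref{eq:fe}, $P/w(\cdot+\sigma)$ has no poles over $I(d/2-\sigma,d/2)$, and $PF/w(\cdot+\sigma)=Pm^*G$ has none over $I(d/2,d-\theta)$. Set
$$
v:=[GP\psi]\,,\qquad u:=\Big[F\,\frac{P\psi}{w(\cdot+\sigma)}\Big]=[m^*GP\psi]_{d-\theta}\,.
$$
By \eqref{eq:rule}, $u\in\dom\cl^{s/2}\cap L^{p'}$ and $\cl^{s/2}u=|D|^\sigma v$.

We claim that $\langle u,g\rangle=\langle v,T_mg\rangle$. Unless $p=1$ and $\ell=0$, we have $v=[GP\psi]_{d-\theta}$, so $u=T_{m^*}v$ and the claim follows. If $p=1$ and $\ell=0$, then $G$ has a pole at $0$. We remove it by replacing $\psi$ with $(1-\epsilon^z)\psi$, and obtain
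$$
\langle u-u(\cdot/\epsilon),g\rangle=\langle v-v(\cdot/\epsilon),T_mg\rangle\,.
$$
The claim follows as $\epsilon\to0$ by dominated convergence.

Now \eqref{eq:weak} gives $\langle|D|^\sigma v,f\rangle=\langle v,T_mg\rangle$. Applying this with $\lambda^{z-d}\psi$ in place of $\psi$ and using \eqref{eq:euler}, we get $P(d+\lambda\partial_\lambda)U=0$. So $U$ is a power sum with exponents as in (i) or (ii). They lie over $I(\theta,d/2+\sigma)$ because $|U(\lambda)|\lesssim\lambda^{-d/2-\sigma}+\lambda^{-\theta}$.
\end{proof}

There are two obstructions to the inequalities. The first comes from zeros and poles on the line $\re z=\theta$.

\begin{lemma}\label{lem:line}
Let $s>0$, $1\leq p\leq\infty$ and $\re z_0=\theta$. There are $f_R\in\cd$, with both norms below finite, such that
$$
\lim_{R\to\infty}\frac{\||D|^\sigma f_R\|_p}{\|\cl^{s/2}f_R\|_p}=|m(z_0)|\in[0,\infty]\,.
$$
\end{lemma}

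\begin{proof}
Choose a polynomial $P\neq0$ such that $P/F$ and $P/G$ have no poles over $[d/2-\sigma,d/2]$, and such that
$$
A(z):=\frac{F(z)P(z-\sigma)}{F(z-\sigma)}\qquad\text{and}\qquad m(z)A(z)=\frac{G(z)P(z-\sigma)}{G(z-\sigma)}
$$
have none over $I(d/2,\theta)$. Take $0\neq\chi\in C_c^\infty(\R)$ and let
$$
\psi_R(z):=\int_\R\chi(t/R)\,e^{(z-z_0)t}\,dt\,,\qquad f_R:=[P\,\psi_R(\cdot+\sigma)]\,.
$$
By \eqref{eq:rule}, $\cl^{s/2}f_R=[A\psi_R]_\theta$ and $|D|^\sigma f_R=[mA\psi_R]_\theta$.

Let $A_k(z-z_0)^k$ be the leading Taylor term of $A$ at $z_0$. The function $R^{-1}\psi_R(z_0+i\tau/R)$ is a Schwartz function $\hat\chi(\tau)$ independent of $R$. All derivatives of $A$ are polynomially bounded on the line, so $R^kA(z_0+i\tau/R)\hat\chi(\tau)\to A_k(i\tau)^k\hat\chi(\tau)$ in the Schwartz space. The substitution $z=z_0+i\tau/R$ therefore gives
\begin{equation}\label{eq:asymp}
\|[A\psi_R]_\theta\|_p=R^{1/p-k}\big(|A_k|\,\|\chi^{(k)}\|_p\,\|Y\|_p+o(1)\big)\,.
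\end{equation}
The same formula applies to $mA$ with its own leading term, and the lemma follows.
\end{proof}

The second obstruction comes from poles between the lines $\re z=\theta$ and $\re z=d/2+\sigma$.

\begin{lemma}\label{lem:between}
Let $s\geq0$ and $1\leq p\leq\infty$. Let $\psi,\chi\in\cm$, where $\psi$ has no poles on $\re z=d/2$, $\chi$ has none over $[d/2-\sigma,d/2]$, and $[F\chi]\in L^{p'}$. If $\cl^{s/2}[F\psi]\in L^p$, then $\chi^*\psi(\cdot-\sigma)$ has no poles over $I(\theta,d/2+\sigma)\setminus\{\theta\}$. If moreover $p<\infty$ and $\theta<d/2+\sigma$, it has none on $\re z=\theta$ either. The same holds for $|D|^\sigma$, with $G$ in place of $F$ and $\chi\in\cp$.
\end{lemma}

\begin{proof}
Let $u=[F\chi]$ and $g=\cl^{s/2}[F\psi]$. By \eqref{eq:weak}, \eqref{eq:rule} and Plancherel's theorem,
$$
\langle u_\lambda,g\rangle=\frac1{2\pi i}\int_{\re z=d/2+\sigma}\lambda^{-z}\,\chi^*(z)\,\psi(z-\sigma)\,dz\,.
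$$
If $\theta<d/2+\sigma$, we move the contour slightly to the left of $\re z=\theta$. The new integral is $o(\lambda^{-\theta})$ as $\lambda\to0$, and the residues form a power sum whose exponents are exactly the poles crossed. The assertions now follow from \eqref{eq:scale}. If $\theta>d/2+\sigma$, we move the contour to the right and let $\lambda\to\infty$. The proof for $|D|^\sigma$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{Part (1).} Necessity follows from Lemma \ref{lem:line}. Conversely, assume \eqref{eq:critA} and let $f\in C_c^\infty$ with $\cl^{s/2}f=g\in L^p$. Since $|D|^\sigma f\in L^p$, the function $U$ of Lemma \ref{lem:key} satisfies the bounds \eqref{eq:scale}. For $p<\infty$ they force $U=0$. For $p=\infty$ they force $\re\eta=0$ for all exponents, and no point of type (i) or (ii) lies on this line.

So $U=0$ in all cases, and the tempered distribution $Q=|D|^\sigma f-T_mg$ vanishes on $\cs_0$. Its Fourier transform is supported at the origin, so $Q$ is a polynomial. For every Schwartz function $\phi$,
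$$
|\langle\phi_\lambda,Q\rangle|\leq\lambda^{-d/2-\sigma}\||D|^\sigma\phi\|_2\|f\|_2+\lambda^{-\theta}\|\phi\|_{p'}\|T_mg\|_p\,.
$$
Letting $\lambda\to\infty$, we see that $Q=0$ if $p<\infty$, that is,
\begin{equation}\label{eq:idA}
|D|^\sigma f=T_m\,\cl^{s/2}f\,.
\end{equation}
If $p=\infty$, we see that $Q$ is a constant with $|Q|\leq\|T_mg\|_\infty$. In both cases Proposition \ref{prop:mult} gives \eqref{eq:A}.

\medskip

\emph{Part (3).} Assume \eqref{eq:critA} and $\sigma+\delta<\theta$, and let $f\in L^2$ with $\cl^{s/2}f=g\in L^p$. By Lemma \ref{lem:location}(4), $F$ has neither zeros nor poles over $I(d/2,\theta)$. So if $\eta$ is of type (i) or (ii), then $\eta-\sigma$ is a pole of $w$ with real part less than $d$. By \eqref{eq:where},
$$
\re\eta\leq\sigma+\delta<\min\{\theta,d/2+\sigma\}\,.
$$
Hence $U=0$ in Lemma \ref{lem:key}, and we conclude as in part (1). In particular, \eqref{eq:idA} holds if $p<\infty$.

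Conversely, let \eqref{eq:A} hold for all $f\in L^2$. Then \eqref{eq:critA} holds by part (1). Suppose that $\sigma+\delta\geq\theta$. Take a pole $\zeta$ of some $w_\ell$ with $\re\zeta=\delta$, and $\psi\in\cp$ with $\psi(\zeta)\neq0$. The function $f=[F\psi]=[Gw\psi]$ satisfies $\cl^{s/2}f\in L^p$ by \eqref{eq:rule}, so $|D|^\sigma f\in L^p$. Lemma \ref{lem:between} for $|D|^\sigma$, with $\chi^*(\zeta+\sigma)\neq0$, yields a contradiction unless $p=\infty$ and $\sigma+\delta=0$. In that case $N_\ell(\zeta)>0\geq N_\ell(\zeta+\sigma)$, contrary to \eqref{eq:critA}.

\medskip

\emph{Part (2), sufficiency.} Let $u\in\dom\cl^{s/2}\cap L^{p'}$. We apply Lemma \ref{lem:key} with $(s,p,f,g)$ replaced by $(-s,p',\cl^{s/2}u,u)$. The multiplier is then $1/m(d-\cdot)=(1/m)^*$, which has no poles on $\re z=d-\theta$ by \eqref{eq:critB}. Thus
$$
U(\lambda)=\langle|D|^{-\sigma}\phi_\lambda,\cl^{s/2}u\rangle-\langle T_{1/m}\phi_\lambda,u\rangle
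$$
is a power sum. If $\eta$ is an exponent, then $\zeta=d-\eta$ lies over $I(\theta,d/2+\sigma)$, and there are two possibilities.
\begin{enumerate}
\item[(i)] The point $\zeta-\sigma$ is a zero of $w$ with real part at most $d/2$. Then $\re\zeta\leq\sigma+\gamma$. Since $\sigma+\gamma\leq\theta$ and $\gamma<d/2$, this forces $\re\zeta=\theta=\sigma+\gamma$, and so $p>1$ by assumption.
\item[(ii)] The point $\zeta$ is a pole of $G/m$ over $I(d/2,\theta)\cap I(\theta,d/2+\sigma)=J$. By \eqref{eq:critB} it is a pole of $G$, so $\zeta=0=\theta$.
\end{enumerate}
In both cases $\re\zeta=\theta<d/2+\sigma$ and $p'<\infty$. But then, by \eqref{eq:scale},
$$
U(\lambda)=O(\lambda^{\sigma-d/2})+o(\lambda^{\theta-d})=o(\lambda^{-\re\eta})\qquad\text{as}\ \lambda\to0\,,
$$
which is impossible. So $U=0$. As $u$ was arbitrary, this means that
\begin{equation}\label{eq:idB}
\cl^{s/2}f=T_{1/m}\,|D|^\sigma f
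\end{equation}
for all $f\in|D|^{-\sigma}\cs_0=\cs_0$.

By \eqref{eq:weak} and Proposition \ref{prop:mult}, the identity \eqref{eq:idB}, and with it \eqref{eq:B}, extends to the closure of $\cs_0$ in the norm $\|f\|_2+\||D|^\sigma f\|_p$. Truncating spherical harmonic expansions, we see that this closure contains $\cf^{-1}C_c^\infty(\R^d\setminus\{0\})$. It then contains all Schwartz functions, because $\||D|^\sigma\chi(D/\epsilon)f\|_p\lesssim\epsilon^\sigma\|f\|_p$ for $\chi\in C_c^\infty(\R^d)$. If $1<p<\infty$, it contains every $f$ for which the norm is finite. Indeed, smooth frequency cut-offs of $f$ to annuli converge to $f$ in this norm. They lie in $L^2\cap L^p$, where we can approximate them by Schwartz functions and then apply a wider cut-off.

\medskip

\emph{Part (2), necessity.} Let \eqref{eq:B} hold on $C_c^\infty$, and hence, by density, for all Schwartz functions. By Lemma \ref{lem:line}, no $m_\ell$ vanishes on $\re z=\theta$. Suppose that $m(z_0)=0$ with $\re z_0\in J\setminus\{\theta\}$, so that $0<\re z_0<d$. We use Lemma \ref{lem:between} with $\psi=\psi_0/w$ and $\chi=P_0\chi_0/F$, where $\psi_0,\chi_0\in\cp$ and $P_0$ is the polynomial from the proof of Lemma \ref{lem:unique}. Then $[F\psi]\in\cs_0$, $[F\chi]\in\cd$ and
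$$
\chi^*\,\psi(\cdot-\sigma)=(P_0\chi_0)^*\,\psi_0(\cdot-\sigma)\,G/m\,.
$$
The roots of $P_0^*$ satisfy $\re z>d$. So for suitable $\psi_0$ and $\chi_0$ this function has a pole at $z_0$, a contradiction. This proves \eqref{eq:critB}.

Finally, suppose that $z_0:=\sigma+\gamma>\theta$, or that $z_0=\theta$ and $p=1$. Let $\ell$ be as in Lemma \ref{lem:location}(1). Then $|x|^{-\gamma}Y(x/|x|)$ is a polynomial. Multiplying it by a radial cut-off equal to one near the origin, we obtain $f=[F\psi]\in C_c^\infty(\R^d)$, where $F\psi\in\cm$ has a simple pole at $\gamma$. Since $G$ has a simple pole and $w$ a zero at $\gamma$, the function $\psi$ has a pole there.

Lemma \ref{lem:between} now shows that $\cl^{s/2}f\notin L^p$, once we find $\chi\in\cp$ with $[F\chi]\in L^{p'}$ and $\chi(d-z_0)\neq0$. We let $\chi$ cancel the poles of $F$ over $I(d/2,d-\theta)$. By Lemma \ref{lem:location}(4) they satisfy $\re z\geq d-\theta$, so this is compatible with $\chi(d-z_0)\neq0$ if $z_0>\theta$. If $p=1$ and $z_0=d$, we leave a possible pole at $0$ uncancelled. It is simple, so $[F\chi]$ is still bounded.
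\end{proof}

\section{Optimal constants}\label{sec:const}

The proof of Theorem \ref{thm:const} rests on the observation that the multiplier $h=(w_\ell'/w_\ell)$ has a kernel of one sign.

\begin{proof}[Proof of Theorem \ref{thm:const}]
Part (2) follows from \eqref{eq:idA}, \eqref{eq:idB}, Plancherel's theorem and Lemma \ref{lem:line}. The optimality in part (1) follows from Lemma \ref{lem:line} with $\ell=0$ and $z_0=\theta$. In view of \eqref{eq:idA} and \eqref{eq:idB}, it remains to bound the norms of $T_m$ and $T_{1/m}$ by $C$.

\emph{Step 1.} For $a'>a_*$ let $S_{a'}$ be the bounded operator on $L^2(\R^d)$ with multiplier $(\Phi_\ell(z-\alpha/2)+a')^{-1}$ on $\re z=d/2$. We show that it is positivity preserving for $a'$ between $0$ and $a$.

By \eqref{eq:fourier}, $S_0=|x|^{-\alpha/2}|D|^{-\alpha}|x|^{-\alpha/2}$, which has a positive kernel and norm $1/|a_*|$. For $a_*<a'<0$ we have $S_{a'}=\sum_{n\geq0}|a'|^nS_0^{n+1}$. For $a'>0$ we write $S_{a'}=(S_0^{-1}+a')^{-1}$. The quadratic form of $S_0^{-1}$ is $\||D|^{\alpha/2}(|x|^{\alpha/2}u)\|_2^2$, with domain $|x|^{-\alpha/2}\dot H^{\alpha/2}$. For $\alpha\leq2$ it does not increase when $u$ is replaced by $|u|$. So $S_{a'}$ is positivity preserving by the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}.

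\emph{Step 2.} Since $\ln q_\ell=\int_0^a(\Phi_\ell+a')^{-1}da'$, formula \eqref{eq:h} shows that, on $L^2(\R^d)$,
$$
T_h=\int_0^ada'\int_\R dt\ K(it)\,|x|^{-it}\,S_{a'}\,|x|^{it}\,.
$$
The outer integral converges strongly, also for $a=a_*$, because the multipliers converge monotonically and $h$ is bounded on $\re z=d/2$. The Schwartz kernel of $S_{a'}$ is a non-negative measure. The inner integral multiplies it by the function \eqref{eq:Khat} at $\xi=\ln(|x|/|y|)$, which is positive. Hence $(\sgn a)\,T_h$ is positivity preserving.

\emph{Step 3.} The functions $h_\ell$ are holomorphic in $\delta_+<\re z<d-\delta_+$. For real $x$ in this range, let $H_x$ be the operator on $\R\times\Sph$ with multiplier $h_\ell(x+i\tau)$. It is bounded on all $L^r$ by \eqref{eq:hbound} and Lemma \ref{lem:mult}. For $f\in\cd$ a shift of the contour shows that $T_hf$ does not depend on the line used to define it. The non-negative elements of $\cd$ are dense in the positive cone of $L^r$ for $r<\infty$. So $(\sgn a)H_x$ and its adjoint are positivity preserving.

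Both $H_x$ and its adjoint multiply the integral of a function over the cylinder by $h_0(x)$. Their norms on $L^1$ therefore equal $(\sgn a)\,h_0(x)$. By duality and interpolation, $\|H_x\|_{p\to p}\leq(\sgn a)\,h_0(x)$. On the cylinder we have $T_{m^{\pm1}}=\exp(\mp\int_{\theta-\sigma}^\theta H_x\,dx)$, and thus
$$
\|T_{m^{\pm1}}\|_{p\to p}\leq\exp\Big(\sgn a\int_{\theta-\sigma}^\theta h_0(x)\,dx\Big)=C\,.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
By \cite[Theorem 2.5]{He}, the operator $|x|^{-\sigma}|D|^{-\sigma}$ has norm $G_0(\theta-\sigma)/G_0(\theta)$ on $L^p$ for $1<p<d/\sigma$. Combining this with Theorem \ref{thm:const} gives the inequality. The functions from Lemma \ref{lem:line} with $\ell=0$ and $z_0=\theta$ satisfy $|x|^{-\sigma}f_R=[P(\cdot-\sigma)\psi_R]_\theta$. By \eqref{eq:asymp}, applied to $A$ and to $P(\cdot-\sigma)$, they saturate the inequality as $R\to\infty$.
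\end{proof}

\section{The semigroup}\label{sec:semigroup}

It remains to identify the range \eqref{eq:range}.

\begin{proof}[Proof of Corollary \ref{cor:semigroup}]
By scaling, the norm of $e^{-t\cl}$ on $L^p$ does not depend on $t$.

Let $\delta<\theta<d-\delta$. By \eqref{eq:where} and \eqref{eq:wto1}, the functions $w_\ell^{\pm1}$ are holomorphic and uniformly bounded over $I(d/2,\theta)$. For $y\in\R$, Theorem \ref{thm:diag} gives $\cl^{iy/\alpha}=T_b|D|^{iy}$ on $L^2$, where
$$
b_\ell(z)=\frac{w_\ell(z)}{w_\ell(z-iy)}=\exp\Big(i\int_0^yh_\ell(z-iu)\,du\Big).
$$
On $\cd$, which is dense in $L^2\cap L^p$, we may compute $T_b$ on the line $\re z=\theta$. There $b$ is bounded uniformly in $y$. By \eqref{eq:hbound} and \eqref{eq:peetre}, $b-1$ satisfies the assumption of Lemma \ref{lem:mult} with $B\lesssim|y|(1+|y|)^M$ for some $M$. By Mikhlin's theorem the norm of $|D|^{iy}$ grows at most polynomially. Hence, for some $M'$,
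$$
\big\|\cl^{iy}-|D|^{i\alpha y}\big\|_{p\to p}\lesssim|y|(1+|y|)^{M'}.
$$
For $\lambda>0$ we have $e^{-\lambda}=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R\Gamma(iy)\lambda^{-iy}\,dy$, and the truncated integrals are bounded uniformly in $\lambda$. Therefore
$$
e^{-\cl}=e^{-|D|^\alpha}+\frac1{2\pi}\int_\R\Gamma(iy)\big(\cl^{-iy}-|D|^{-i\alpha y}\big)\,dy\,.
$$
This is bounded on $L^p$, since $y\,\Gamma(iy)$ is bounded and decays exponentially.

For the converse we may assume by duality that $0<\theta\leq\delta$. Then some $F_\ell$ has a pole $\zeta$ with $\re\zeta=\delta$. Choose $0\neq\psi\in\cp$ cancelling the poles of $F$ over $[\theta,d/2]$, so that $[F\psi]\in L^2\cap L^p$. Write $\psi(z)=\int_0^\infty v(\rho)\rho^{d-z-1}d\rho$ with $v\in C_c^\infty(0,\infty)$. Then $e^{-t\cl}[F\psi]=[F\psi_t]$, where $\psi_t$ is defined in the same way from $e^{-t\rho^\alpha}v(\rho)$. By the injectivity of the Laplace transform, $\psi_t(\zeta)\neq0$ for some $t>0$. Lemma \ref{lem:between}, with $s=0$ and $\chi=\chi_0/F$ for a suitable $\chi_0\in\cp$, shows that $[F\psi_t]\notin L^p$.
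\end{proof}

\end{document}
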